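\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Remark}{Remark}[section]
\def\p{\partial}
\def\ve{\varepsilon}
\def\vp{\varphi}
\def\na{\nabla}
\def\al{\alpha}
\def\dl{\delta}
\def\R{\mathbb R}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{\bf A short proof that the 3-D transonic\\ oblique shock problem is overdetermined}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li, Xu and Yin studied the strong transonic shock in a fast steady potential flow past a sharp 3-D wedge. They showed that, under a small periodic perturbation of the incoming flow, the shock is determined once it is attached at a single point of the edge, so that attachment along the whole edge is an overdetermined requirement. We give a short proof of their theorem, with the same weighted H\"older estimate. In conservation form, the problem is a small perturbation of the Neumann problem for the Laplacian in a quarter space. We solve the latter by reflection. One elementary lemma on Newtonian potentials gives both the growth at infinity and the regularity at the edge.
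\end{abstract}

\section{Introduction}

A uniform supersonic stream meeting a sharp wedge admits two attached plane shocks, a weak one and a strong one. Courant and Friedrichs \cite[p.~317]{CoF} record the belief that the strong shock, behind which the flow is subsonic, is unstable. Li, Xu and Yin \cite{LXY} found a three-dimensional reason for this belief. The purpose of this paper is to prove their theorem in a simpler way.

The gas has pressure $A\rho^\gamma$ with $1<\gamma<3$, sound speed $c=(A\gamma\rho^{\gamma-1})^{1/2}$ and enthalpy $h=c^2/(\gamma-1)$. The unperturbed stream has density $\rho_0$ and velocity $(q_0,0,0)$. A velocity potential $\vp$ satisfies
\begin{equation}\label{pot}
\dv(\rho\na\vp)=0,\qquad \tfrac12|\na\vp|^2+h(\rho)=\tfrac12q_0^2+h(\rho_0).
\end{equation}
The incoming flow $\vp^-$ is the solution with
\begin{equation}\label{data}
\vp^-(0,x_2,x_3)=\ve\vp_0^-(x_2,x_3),\qquad
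\p_1\vp^-(0,x_2,x_3)=q_0+\ve\vp_1^-(x_2,x_3),
\end{equation}
where $\vp_0^-,\vp_1^-$ are smooth, $2\pi$-periodic in $x_2$ and supported in $0<x_3<l_0$. The subsonic flow $\vp^+$ solves \eqref{pot} between the shock $\Gamma$ and the ramp $\Sigma:x_3=b_0x_1$. With $\Phi=\vp^--\vp^+$, the slip and Rankine--Hugoniot conditions are
\begin{equation}\label{bc}
\begin{aligned}
&\p_3\vp^+=b_0\p_1\vp^+&&\text{on }\Sigma,\\
&\Phi=0,\quad(\rho^+\na\vp^+-\rho^-\na\vp^-)\cdot\na\Phi=0&&\text{on }\Gamma.
\end{aligned}
\end{equation}

Following \cite{LXY}, we fix the shock by the partial hodograph transformation
\[
y=\Big(\frac{\Phi}{q_0},\ x_2,\ \frac{b_0\Phi}{q_0}+x_3-b_0x_1\Big),\qquad
x=\big(u(y),\ y_2,\ y_3-b_0y_1+b_0u(y)\big).
\]
The unknown is now the function $u$ on $Q=\{y_1>0,\ y_3>b_0y_1\}$, and $\vp^+=\vp^--q_0y_1$. Put $d=\p_{y_1}u+b_0\p_{y_3}u$ and, with all derivatives taken in $x$,
\begin{gather*}
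L=\frac{\dv(\rho^+\na\vp^+)}{q_0\rho^+},\qquad
G_1=\frac d{q_0}(b_0\p_1\vp^+-\p_3\vp^+),\\
G_2=\frac{d^2}{q_0^2\rho^+}(\rho^+\na\vp^+-\rho^-\na\vp^-)\cdot\na\Phi .
\end{gather*}
These are the operators that are expanded in terms of $u$ in \cite[\S3]{LXY}. For a fixed $y_2^0\in\R$, consider the problem
\begin{equation}\label{P}
\left\{
\begin{aligned}
&L=0\ \text{ in }Q,\qquad G_1=0\ \text{ on }y_3=b_0y_1,\qquad G_2=0\ \text{ on }y_1=0,\\
&u(0,y_2^0,0)=0,\qquad u(y_1,y_2+2\pi,y_3)=u(y),\\
&\lim_{y_1+y_3\to\infty}\na_yu\ \text{ exists}.
\end{aligned}\right.
\end{equation}
This is problem (1.19) of \cite{LXY}. The attached shock problem, (1.18) there, consists of \eqref{P} and the condition
\begin{equation}\label{att}
u(0,y_2,0)=0\qquad\text{for all }y_2\in\R .
\end{equation}
Let $u_0$ be the solution given by the plane strong shock when $\ve=0$.

\begin{Theorem}[Li--Xu--Yin]\label{T1}
Let $b_0>0$ be small and $q_0$ large. For all sufficiently small $\ve>0$, problem \eqref{P} has a unique solution $u$ near $u_0$, and $u$ is smooth in $Q$. Hence the attached shock problem \eqref{P}--\eqref{att} is overdetermined.
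\end{Theorem}

\begin{Remark}
Theorem \ref{T3} specifies the neighbourhood of $u_0$ and gives the estimate for $u-u_0$. It contains Theorem 3.1 of \cite{LXY}, which is the precise form of their result.
\end{Remark}

\begin{Remark}
As in \cite{LXY}, ``overdetermined'' means that \eqref{att} is imposed on a function already fixed by \eqref{P}. Whether \eqref{att} fails for given data is a further question \cite[Remark 1.2]{LXY}, which we do not address.
\end{Remark}

We briefly recall related work. In two dimensions the strong shock is stable under suitable downstream conditions, by S.~Chen and Fang \cite{SCF} and by Yin and Zhou \cite{YZ}. In three dimensions the \emph{weak} transonic shock is stable. G.-Q.~Chen and Fang \cite{CF} proved this for an unperturbed edge, using the Maz'ya--Plamenevskij theory of dihedral angles. Chen, Chen and Xiang \cite{CCX} removed that restriction by means of barrier functions. Neither paper treats \eqref{P} for the 3-D strong shock, and the only earlier proof of Theorem \ref{T1} that we know is the original one. That proof truncates $Q$, expands the solution of the linearized problem in a double series with modified Bessel functions, and estimates the series uniformly in the truncation. It then applies a regularity theorem for edges, and uses a second expansion for uniqueness.

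We keep the outer scheme of \cite{LXY}, a contraction around a Neumann problem for the Laplacian, and make three changes.
\begin{itemize}
\item We write the transformed problem in conservation form, as Chen and Feldman \cite{CFe} did for transonic shocks without a wall. The nonlinearity becomes one smooth function of first derivatives, and it is estimated in one Banach algebra.
\item We use the hypothesis that $b_0$ is small to treat the ramp angle as part of the perturbation. The model domain is then a quarter space, and two even reflections turn the model problem into Poisson's equation in $\R^3$.
\item We solve that equation by summing dyadic Newtonian potentials with their Taylor polynomials removed. This device is classical; compare \cite{B,Han,W}. With an exponent below $1$ it gives existence and the growth at infinity. With an exponent above $1$ it gives the regularity at the edge. Uniqueness is Liouville's theorem.
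\end{itemize}
The only substantial results we quote are local existence for quasilinear wave equations and the Schauder theory in the interior and at a flat boundary. No lemma of \cite{LXY} is used.

In \S2 we describe the background shock, the incoming flow and the function spaces. In \S3 we derive the conservation form and state the precise theorem. The model problem is solved in \S4, and the proof is completed in \S5.

Throughout, $r=r(z)=(z_1^2+z_3^2)^{1/2}$, the \emph{edge} is the line $r=0$, and $e_1,e_2,e_3$ is the standard basis. We fix an integer $m\ge2$ and numbers $\al,\dl,\dl_0\in(0,1)$. Constants $C$ depend only on these and on $\gamma$. Constants $C_*$ may also depend on $A,\rho_0,b_0,q_0$ and the data, but not on $\ve$. After a translation we may assume $y_2^0=0$.

\section{Some preliminaries}

We shall work in the coordinates $z=(y_1,y_2,y_3-b_0y_1)$, in which $Q$ becomes the quarter space
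\[
D=\{z\in\R^3:\ z_1>0,\ z_3>0\}.
\]
Set
\[
\eta=\frac{2h(\rho_0)}{q_0^2},\qquad \varrho(V)=(1+\eta-|V|^2)^{\frac1{\gamma-1}},\qquad \tau=\varrho(e_1)=\eta^{\frac1{\gamma-1}} .
\]
By \eqref{pot}, the density at velocity $q_0V$ is a constant multiple of $\varrho(V)$. This state is subsonic exactly when $|V|^2<\frac{\gamma-1}{\gamma+1}(1+\eta)$. Both $\eta$ and $\tau$ tend to $0$ as $q_0\to\infty$.

\begin{Lemma}\label{bg}
If $b_0$ and $1/q_0$ are small, the uniform stream has exactly one attached plane shock with a subsonic downstream state. The downstream velocity is $q_0t(1,0,b_0)$ with $0<t\le C\tau$, and
\[
u_0=\frac{z_1+b_0tz_3}{1-(1+b_0^2)t}.
\]
In particular, $\na_zu_0\to e_1$ as $(b_0,1/q_0)\to0$.
\end{Lemma}

\begin{proof}
The shock contains the $x_2$-axis, so \eqref{bc} forces $V=t(1,0,b_0)$ and reduces to
\[
\varrho(V)\,t\,\big(1-(1+b_0^2)t\big)=\tau(1-t).
\]
Since $\gamma<3$, a subsonic state has $|t|<3/4$. On this interval $\varrho(V)$, $1-(1+b_0^2)t$ and $1-t$ lie between positive constants. So every subsonic root satisfies $0<t\le C\tau$. The implicit function theorem at $t=b_0=\eta=\tau=0$ gives exactly one root near $0$, and this root is subsonic. Finally, solve $z_1=(1-t)x_1-b_0t(z_3+b_0x_1)$ for $x_1=u_0$.
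\end{proof}

The operators in \eqref{P} involve $\vp^-$ behind the shock, so the incoming flow has to be extended. We may assume $l_0\ge1$.

\begin{Lemma}\label{in}
For $q_0>2c(\rho_0)$ and small $\ve$, there is $\vp^-\in C^\infty(\R^3)$, $2\pi$-periodic in $x_2$, which satisfies \eqref{data} and solves \eqref{pot} in $\Omega_-=\{|x_1|\le l_0\}\cup\{x_3\ge2x_1\ge0\}$. Moreover, with $R_0$ and $C_k$ independent of $\ve$,
\begin{equation}\label{ext}
\vp^-=q_0x_1\ \text{ for }r(x)\ge R_0,\qquad
\|\vp^--q_0x_1\|_{C^k(\R^3)}\le C_k\ve\quad(k\ge0).
\end{equation}
\end{Lemma}

\begin{proof}
Near $q_0x_1$, equation \eqref{pot} is a quasilinear wave equation with time $x_1$ and propagation speed less than $1$. By the local existence theory \cite[\S6.4]{Ho}, data of size $\ve$ give, for small $\ve$, a unique smooth solution $q_0x_1+\psi$ on the fixed slab $|x_1|\le l_0+1$, with $\|\psi\|_{C^k}\le C_k\ve$. It is periodic by uniqueness. By finite propagation speed, $\psi=0$ unless $-|x_1|<x_3<l_0+|x_1|$. Take $\vp^-=q_0x_1+\chi(x_1)\psi$, where $\chi\in C_0^\infty(-l_0-1,l_0+1)$ equals $1$ on $[-l_0,l_0]$. The cut-off changes nothing in $\Omega_-$.
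\end{proof}

The solution of \eqref{P} will use only smoothness, periodicity and \eqref{ext}. Any other extension with these properties may be taken instead.

Next we introduce the norms. Let $\omega_s(r)=r^{\max(k+s,0)}$ for $r\le1$ and $\omega_s(r)=r^{l+s}$ for $r\ge1$. The norm used in \cite{LXY} is, up to equivalence,
\[
\|w\|_{m,\al;Q}^{(k,l)}=\sum_{j=0}^m\sup_Q\omega_j(r)|\na^jw|
+\sup_{y\ne y'}\omega_{m+\al}\big(\min\{r(y),r(y')\}\big)\frac{|\na^mw(y)-\na^mw(y')|}{|y-y'|^\al}.
\]
A local description is more convenient. For $z\in D$, let $|f|_{j;z}$ be the $C^{j,\al}$ norm of $\xi\mapsto f(z+r(z)\xi)$ on the convex set $\{|\xi|<\frac12,\ z+r(z)\xi\in D\}$. Let $Z$, $W$, $X$ be the Banach spaces of functions on $D$, $2\pi$-periodic in $z_2$, with the norms
\begin{align*}
\|f\|_Z&=\sup_{z\in D}\ \max\{r^{1-\dl},r^{2-\dl_0}\}\,|f|_{m-2;z},\\
\|g\|_W&=\sup_D\,(1+r)^{1-\dl_0}|g|+\|\na g\|_Z,\\
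\|w\|_X&=\|\na w\|_W,\qquad\text{where }w(0)=0 .
\end{align*}
Integrating $\na w$ along the edge over at most one period, and then along a ray, gives
\begin{equation}\label{grow}
|w|\le C\|w\|_X(1+r)^{\dl_0}.
\end{equation}
H\"older quotients with $|z-z'|\ge\frac14\min\{r(z),r(z')\}$ are controlled by the supremum terms. Therefore the radius $\frac12$ may be replaced by $\frac14$, and $\|w\|_X$ is equivalent to $\|w\|_{m,\al;Q}^{(-1-\dl,-\dl_0)}$, uniformly for $b_0\le1$.

\begin{Lemma}\label{alg}
{\rm(i)} $|g(z)-g(z')|\le C\|g\|_W|z-z'|^\dl$. In particular, $g\in W$ extends continuously to $\overline D$.

{\rm(ii)} $\|g\tilde g\|_W\le C\|g\|_W\|\tilde g\|_W$.

{\rm(iii)} Let $K$ be smooth on a closed ball $\mathcal B\subset\R^9$ and let $\Lambda_0\in\mathcal B$. Suppose that $\|v\|_W,\|\tilde v\|_W\le1$ and that $\Lambda_0+v$, $\Lambda_0+\tilde v$ take values in $\mathcal B$. Then
\begin{multline*}
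\|K(\Lambda_0+v)-K(\Lambda_0+\tilde v)-K'(\Lambda_0)(v-\tilde v)\|_W\\
\le C\|K\|_{C^{m+1}(\mathcal B)}\big(\|v\|_W+\|\tilde v\|_W\big)\|v-\tilde v\|_W .
\end{multline*}
\end{Lemma}

\begin{proof}
(i) Let $s=|z-z'|$ and $e=(e_1+e_3)/\sqrt2$. Integrate the bound $|\na g|\le\|g\|_Wr^{\dl-1}$ along the path $z\to z+se\to z'+se\to z'$. On the two outer segments $r$ is at least the distance from $z$, respectively $z'$. On the middle segment $r\ge s$.

(ii) We have $|g|_{m-2;z}\le C\|g\|_W$ for all $z$. Now use $\na(g\tilde g)=g\na\tilde g+\tilde g\na g$.

(iii) Put $v_s=sv+(1-s)\tilde v$ and $k_s=K'(\Lambda_0+v_s)-K'(\Lambda_0)$. Then $|k_s|\le C\|K\|_{C^2}|v_s|$ and $\na k_s=K''(\Lambda_0+v_s)\na v_s$. The chain rule gives $|K''(\Lambda_0+v_s)|_{m-2;z}\le C\|K\|_{C^{m+1}}$. Hence $\|k_s\|_W\le C\|K\|_{C^{m+1}}\|v_s\|_W$. The function to be estimated is $\int_0^1k_s\,(v-\tilde v)\,ds$, so (ii) applies.
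\end{proof}

\section{Reformulation of \eqref{P} and a precise form of Theorem \ref{T1}}

From now on $u$ is regarded as a function of $z$, and $p=\na_zu$. The map $z\mapsto x=(u,z_2,z_3+b_0u)$ has Jacobian $p_1=d$. Differentiating $x_1=u(z(x))$ gives
\[
\na_xz_1=\frac N{p_1},\qquad\na_xz_2=e_2,\qquad\na_xz_3=(-b_0,0,1),
\]
where $N=(1+b_0p_3,-p_2,-p_3)$. Let
\[
U=\na\vp^-/q_0,\qquad M=\varrho(U)U
\]
be the normalized velocity and mass flux of the incoming flow, evaluated at $x(z)$. Since $\vp^+=\vp^--q_0z_1$, the normalized downstream velocity is $V=U-N/p_1$. Define
\begin{equation}\label{FH}
F=\varrho(V)\big(V\cdot N,\ p_1V_2,\ p_1(V_3-b_0V_1)\big),\qquad H=M\cdot N .
\end{equation}
Thus $F_k=p_1\varrho(V)V\cdot\na_xz_k$. The change of variables formula for a divergence gives the first of the following identities, and the other two are immediate:
\[
\dv_zF=p_1\varrho(V)L,\qquad F_3=-\varrho(V)G_1,\qquad p_1(F_1-H)=\varrho(V)G_2 .
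\]
Near $u_0$ the factors $p_1$ and $\varrho(V)$ are positive. So the first line of \eqref{P} is equivalent to
\begin{equation}\label{cons}
\dv F=0\ \text{ in }D,\qquad F_1=H\ \text{ on }z_1=0,\qquad F_3=0\ \text{ on }z_3=0 .
\end{equation}
The other conditions in \eqref{P} hold whenever $u-u_0\in X$.

\begin{Theorem}\label{T3}
Let $m\ge2$ and $\al,\dl,\dl_0\in(0,1)$. There are $b_*,q_*,\sigma>0$ with the following property. For $0<b_0<b_*$ and $q_0>q_*$ there are $\ve_0,C_*>0$ such that, for $0<\ve<\ve_0$, problem \eqref{P} has exactly one solution with $\|u-u_0\|_{m,\al;Q}^{(-1-\dl,-\dl_0)}\le\sigma$. This solution belongs to $C^\infty(Q)$ and satisfies
\[
\|u-u_0\|_{m,\al;Q}^{(-1-\dl,-\dl_0)}\le C_*\ve .
\]
\end{Theorem}

\begin{Remark}
Theorem 3.1 of \cite{LXY} is the case $m=6$, for some pair $\dl,\dl_0$. Its proof gives uniqueness in a ball of radius $\ve$, whereas $\sigma$ is independent of $\ve$. For $m=6$, the numbers $b_*$ and $q_*$ can also be chosen independently of $\al$: use $(m,\al)=(7,\frac12)$ for existence and $(2,\frac12)$ for uniqueness.
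\end{Remark}

\section{On the linearized problem in a quarter space}

\begin{Proposition}\label{lin}
For $f\in Z$ and $g_1,g_3\in W$, the problem
\begin{equation}\label{neu}
\Delta w=f\ \text{ in }D,\qquad\p_iw=g_i\ \text{ on }z_i=0\quad(i=1,3)
\end{equation}
has a unique solution $w\in X$, and $\|w\|_X\le C(\|f\|_Z+\|g_1\|_W+\|g_3\|_W)$.
\end{Proposition}

We use the Schauder estimate at a flat boundary in the following form. Let $B'\subset B$ be concentric balls of radii $\frac14$ and $\frac12$, centred in the half-space $\Pi=\{\xi_1>0\}$. Let $v$ be bounded in $B$ and even in $\xi_1$. Suppose that $\Delta v=f+2g\,dS$ in $B$ in the sense of distributions, where $dS$ is surface measure on $\p\Pi$. Then
\begin{equation}\label{sch}
\|v\|_{C^{m,\al}(B'\cap\Pi)}\le C\Big(\sup_B|v|+\|f\|_{C^{m-2,\al}(B\cap\Pi)}+\|g\|_{C^{m-1,\al}(B\cap\Pi)}\Big).
\end{equation}
When the right side is finite, $\p_1v=g$ on $B'\cap\p\Pi$ as a limit from $\Pi$. See \cite{ADN} or \cite[Ch.~4 and \S6.7]{GT}. The result applies to distributional solutions because, by Weyl's lemma, $v$ differs locally from the classical half-space potentials by a harmonic function.

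Below, \emph{even} means even in both $z_1$ and $z_3$, and $dS_i$ is surface measure on the plane $z_i=0$.

\begin{Lemma}\label{newt}
Let $\beta\in(0,1)\cup(1,2)$, and let $a$ be a point of the edge. Let $\mu$ be an even signed Radon measure on $\R^3$ such that
\[
\int_{B_R(a)}\frac{d|\mu|(\zeta)}{|z-\zeta|}\le R^\beta\qquad\text{for all }z\in\R^3,\ R>0 .
\]
Then $\Delta v=\mu$ has an even solution in $\R^3$ with $|v(z)|\le C_\beta|z-a|^\beta$.
\end{Lemma}

\begin{proof}
We may take $a=0$. For $k\in\mathbb Z$, put
\[
v_k(z)=-\frac1{4\pi}\int_{2^k\le|\zeta|<2^{k+1}}\frac{d\mu(\zeta)}{|z-\zeta|}.
\]
This function is even, bounded by $C2^{k\beta}$ on $\R^3$, and harmonic in $B_{2^k}(0)$. Let $n\in\{0,1\}$ be the integer part of $\beta$, and let $T_k$ be the Taylor polynomial of $v_k$ of degree $n$ at $0$. It is even and harmonic. With $s=2^{-k}|z|$, the derivative estimates for harmonic functions give
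\[
|v_k(z)-T_k(z)|\le C2^{k\beta}\min\{s^{n+1},s^n\}=C|z|^\beta\min\{s^{n+1-\beta},s^{n-\beta}\}.
\]
Here we use Taylor's formula for $s\le\frac12$, and bound $v_k$ and $T_k$ separately for $s\ge\frac12$. Since $n-\beta<0<n+1-\beta$, the sum of the right sides over $k$ is at most $C_\beta|z|^\beta$. So $v=\sum_k(v_k-T_k)$ converges in $L^1_{loc}$ and obeys the stated bound. As $\mu$ has no atom at $0$, we have $\Delta v=\mu$.
\end{proof}

To check the hypothesis of the lemma, note that for $0<\beta<2$ and $a$ on the edge,
\begin{equation}\label{int}
\int_{B_R(a)}\frac{r(\zeta)^{\beta-2}}{|z-\zeta|}\,d\zeta+\int_{B_R(a)}\frac{r(\zeta)^{\beta-1}}{|z-\zeta|}\,dS_i(\zeta)\le C_\beta R^\beta .
\end{equation}
Indeed, by scaling we may take $R=1$. Restricted to $B_1(a)$, the measures $r^{\beta-2}d\zeta$ and $r^{\beta-1}dS_i$ give any ball of radius $s\le1$ a mass at most $C_\beta s^{1+\min\{\beta,1\}}$. Summing over dyadic shells around $z$ proves \eqref{int}.

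\begin{proof}[Proof of Proposition \ref{lin}]
Normalize so that $\|f\|_Z+\|g_1\|_W+\|g_3\|_W\le1$, and extend $f,g_1,g_3$ evenly. For all $r>0$,
\[
|f|\le\min\{r^{\dl_0-2},r^{\dl-1}\},\qquad|g_i|\le(1+r)^{\dl_0-1}.
\]

\smallskip
{\bf Step 1. Existence and growth at infinity.}
Let
\[
\mu=f\,dz+2g_1\,dS_1+2g_3\,dS_3 .
\]
By \eqref{int}, Lemma \ref{newt} applies to a fixed multiple of $\mu$, with $a=0$ and $\beta=\dl_0$. It gives an even $w$ with $\Delta w=\mu$ and $|w|\le C|z|^{\dl_0}$. Since $\mu$ is periodic, $w(z+2\pi e_2)-w(z)$ is an entire harmonic function of sublinear growth, hence a constant. This constant is zero, for otherwise $w$ would grow linearly in $z_2$. Thus $w$ is periodic, and
\begin{equation}\label{far}
|w|\le C(1+r)^{\dl_0}.
\end{equation}

\smallskip
{\bf Step 2. Expansion at the edge.}
Fix a point $a$ of the edge, and let
\[
\mu_a=f\,dz+2\big(g_1-g_1(a)\big)dS_1+2\big(g_3-g_3(a)\big)dS_3 .
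\]
We have $|f|\le r^{\dl-1}$, and Lemma \ref{alg}(i) gives $|g_i-g_i(a)|\le CR^\dl$ in $B_R(a)$. Use \eqref{int} with $\beta=1+\dl$ for the volume term and with $\beta=1$ for the surface terms. Lemma \ref{newt} then applies with $\beta=1+\dl$, and gives an even $v_a$ with
\begin{equation}\label{near}
\Delta v_a=\mu_a,\qquad|v_a(z)|\le C|z-a|^{1+\dl}.
\end{equation}
Since $\Delta|z_i|=2\,dS_i$, the function $w-v_a-g_1(a)|z_1|-g_3(a)|z_3|$ is harmonic in $\R^3$. It grows less than quadratically, so it is affine. By \eqref{far} and \eqref{near} it is bounded by $C$ on $B_1(a)$. Consequently,
\begin{equation}\label{aff}
w=v_a+\ell_a\ \text{ in }D,\qquad\ell_a\text{ affine},\qquad|\na\ell_a|\le C,
\end{equation}
with $C$ independent of $a$.

\smallskip
{\bf Step 3. Derivative estimates.}
Let $z\in D$ and $r=r(z)$. Since $\max\{z_1,z_3\}>r/2$, the ball $B_{r/2}(z)$ meets at most one of the two planes. So \eqref{sch} is available in the variable $\xi$ of the point $z+r\xi$. This rescaling multiplies the volume density by $r^2$ and the surface density by $r$.

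If $r\ge1$, apply \eqref{sch} to $w$. By \eqref{far} and the definitions of $Z$ and $W$, the right side is at most $Cr^{\dl_0}$. If $r\le1$, apply it to $v_a$ with $a=(0,z_2,0)$. By \eqref{near} and Lemma \ref{alg}(i), the right side is at most $Cr^{1+\dl}$. In view of \eqref{aff}, and with local norms taken on $|\xi|<\frac14$, we obtain
\begin{align*}
&|\na w(z)|\le Cr^{\dl_0-1},&&|\na^2w|_{m-2;z}\le Cr^{\dl_0-2}&&(r\ge1),\\
&|\na w(z)|\le C,&&|\na^2w|_{m-2;z}\le Cr^{\dl-1}&&(r\le1).
\end{align*}
Also $w(0)=0$, because $|w|\le C|z|^{\dl_0}$. Hence $w\in X$ and $\|w\|_X\le C$. By the statement following \eqref{sch}, $w$ solves \eqref{neu}.

\smallskip
{\bf Step 4. Uniqueness.}
Let $w\in X$ solve \eqref{neu} with zero data. By Lemma \ref{alg}(i), $w\in C^1(\overline D)$. Its even extension is $C^1$ in $\R^3$ and harmonic off the two planes, so it is harmonic everywhere by Green's formula. Now \eqref{grow}, $w(0)=0$ and Liouville's theorem give $w=0$.
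\end{proof}

\section{Proofs of Theorem \ref{T3} and Theorem \ref{T1}}

Regard $\Lambda=(p,U,M)\in\R^9$ as independent variables in \eqref{FH}, and put
\[
K(\Lambda)=(p-F,\ H)\in\R^4,\qquad\Lambda_*=(e_1,e_1,0).
\]
Then $K$ is smooth in $(\Lambda,b_0,\eta)$ near $(\Lambda_*,0,0)$. Fix a small closed ball $\mathcal B$ about $\Lambda_*$ such that $\|K\|_{C^{m+1}(\mathcal B)}\le C$ for all small $b_0$ and $\eta$.

For $b_0=\eta=0$, $U=e_1$ and $M=0$, formula \eqref{FH} gives
\[
V=\frac{p-e_1}{p_1},\qquad F=p-e_1+O(|p-e_1|^2),\qquad H=0 .
\]
So $\p_pK(\Lambda_*)=0$ for these parameter values. The background shock corresponds to the constant $\Lambda_0=(\na u_0,e_1,\tau e_1)$, which tends to $\Lambda_*$ by Lemma \ref{bg}. Therefore
\begin{equation}\label{theta}
\theta:=|\p_pK(\Lambda_0)|\longrightarrow0\qquad\text{as }(b_0,1/q_0)\to0 .
\end{equation}

The perturbation of the incoming flow enters through
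\[
\Psi(x)=\big(U(x)-e_1,\ M(x)-\tau e_1\big).
\]
Let $\ve$ be so small, depending on $q_0$, that $|U|^2\le1+\eta/2$. By \eqref{ext}, $\Psi$ is then smooth and periodic, vanishes for $r(x)\ge R_0$, and satisfies $\|\Psi\|_{C^{m+1}}\le C_*\ve$. For $w\in X$, write
\[
x_w(z)=\big(u_0+w,\ z_2,\ z_3+b_0(u_0+w)\big),\qquad X_\sigma=\{w\in X:\|w\|_X\le\sigma\}.
\]

\begin{Lemma}\label{comp}
If $\sigma$, $b_0$ and $1/q_0$ are small, then for $w,\tilde w\in X_\sigma$,
\[
\|\Psi\circ x_w\|_W\le C_*\ve,\qquad
\|\Psi\circ x_w-\Psi\circ x_{\tilde w}\|_W\le C_*\ve\|w-\tilde w\|_X .
\]
\end{Lemma}

\begin{proof}
Lemma \ref{bg} and \eqref{grow} give $r(x_w(z))\ge\frac12r(z)-1$. So both functions vanish for $r\ge2R_0+2$. On a bounded range of $r$, the weights in the norm of $W$ are bounded, and
\[
|w|_{m-2;z}+|\na w|_{m-2;z}\le C_*\|w\|_X,\qquad|\na x_w|_{m-2;z}\le C_* .
\]
The first estimate now follows from $\na(\Psi\circ x_w)=(\na\Psi\circ x_w)\na x_w$ and the chain rule. The second follows in the same way from
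\[
\Psi\circ x_w-\Psi\circ x_{\tilde w}=(w-\tilde w)\int_0^1(\p_1\Psi+b_0\p_3\Psi)\circ x_{sw+(1-s)\tilde w}\,ds.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
For $w\in X_\sigma$, define
\[
v(w)=(\na w,\Psi\circ x_w),\qquad
\widehat K(w)=(\widehat F,\widehat H)=K(\Lambda_0+v(w))-K(\Lambda_0).
\]
When $\sigma$, $b_0$, $1/q_0$ and $\ve$ are small, $\Lambda_0+v(w)$ takes values in $\mathcal B$. Lemma \ref{alg}(iii) and Lemma \ref{comp} give
\begin{equation}\label{lip}
\|\widehat K(0)\|_W\le C_*\ve,\qquad
\|\widehat K(w)-\widehat K(\tilde w)\|_W\le(C\theta+C\sigma+C_*\ve)\|w-\tilde w\|_X .
\end{equation}

Let $F^0,H^0$ be the constant background values of $F,H$. They satisfy $F^0_1=H^0$ and $F^0_3=0$. Since $\widehat F=\na w-(F-F^0)$ and $\widehat H=H-H^0$, the function $u=u_0+w$ solves \eqref{cons} if and only if
\[
\Delta w=\dv\widehat F\ \text{ in }D,\qquad
\p_1w=\widehat F_1+\widehat H\ \text{ on }z_1=0,\qquad
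\p_3w=\widehat F_3\ \text{ on }z_3=0 .
\]
Let $Jw\in X$ be the solution of \eqref{neu} with the data $(\dv\widehat F,\widehat F_1+\widehat H,\widehat F_3)$ computed from $w$. Then the solutions of \eqref{P} in $u_0+X_\sigma$ correspond exactly to the fixed points of $J$. Since $\|\dv\widehat F\|_Z\le C\|\widehat F\|_W$, Proposition \ref{lin} and \eqref{lip} yield
\[
\|J0\|_X\le C_*\ve,\qquad
\|Jw-J\tilde w\|_X\le(C\theta+C\sigma+C_*\ve)\|w-\tilde w\|_X ,
\]
where $C$ is independent of $b_0$ and $q_0$.

Choose $\sigma$ with $C\sigma\le\frac16$. By \eqref{theta}, choose $b_*$ and $q_*$ so that $C\theta\le\frac16$. Then, for given $b_0$ and $q_0$, choose $\ve_0$ with $C_*\ve_0\le\min\{\frac16,\frac\sigma2\}$. Now $J$ maps $X_\sigma$ into itself and has Lipschitz constant at most $\frac12$. It has a unique fixed point $w$, and $\|w\|_X\le2\|J0\|_X\le2C_*\ve$. By the equivalence of norms in \S2, this gives existence, uniqueness and the estimate, after $\sigma$ and $\ve_0$ are decreased.

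Finally, $\dv F=0$ is a quasilinear equation for $u$ with smooth coefficients. It is elliptic, since $\p_pF$ is close to the identity on $\mathcal B$. If $u\in C^{k,\al}_{loc}$ with $k\ge2$, its coefficients lie in $C^{k-1,\al}_{loc}$, and hence $u\in C^{k+1,\al}_{loc}$ by \cite[Theorem 6.17]{GT}. Thus $u\in C^\infty(Q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Theorem \ref{T3} gives the unique solution $u$ of \eqref{P} near $u_0$, and shows that it is smooth. Any solution of \eqref{P}--\eqref{att} near $u_0$ must equal $u$. So attachment at the single point $y_2^0$ determines the flow, and no freedom remains to meet \eqref{att} at the other points of the edge.
\end{proof}

\begin{Remark}
The solution describes a transonic shock in the original variables. Since $p_1>0$, the map $z\mapsto x$ is injective. Since $V$ is small, the downstream flow is subsonic. The entropy condition holds because $\varrho(V)$ is close to $1$ and $\varrho(U)$ is close to $\tau$. On $z_1=0$, Lemma \ref{bg} and \eqref{grow} give $-1\le x_1\le(1+z_3)/4$ for small $\ve$. So the shock lies in $\Omega_-$, where $\vp^-$ is the true incoming flow.
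\end{Remark}

\end{document}
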